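\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\der}{\mathsf{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\wtheta}{\widetilde{\theta}}
\newcommand{\wvarphi}{\widetilde{\varphi}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
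\numberwithin{equation}{section}

\title[Likelihood landscapes without a series expansion]{The likelihood landscape of discrete orbit recovery, without a series expansion of the risk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Fan, Sun, Wang, and Wu on the likelihood landscape of the discrete orbit recovery model. At high noise, these describe the graded spectrum of the Fisher information, strong convexity in invariant coordinates, and a condition for a globally benign landscape.

Earlier proofs of the landscape results expand the risk in powers of the noise level and analyze the coefficients through cumulants. We instead write the gradient as the derivative of an averaged likelihood ratio. Taylor's formula then shows that the rescaled gradient converges to a triangular vector field, from which the results can be read off. The failure probability for the empirical risk improves to $Ce^{-cn/\sigma^{2L}}$, where $L$ is the number of moments needed for local identification. We also prove the low-noise theorem, using a Poincar\'e inequality for the posterior weights.
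\end{abstract}

\maketitle

\section{Introduction}

We consider the recovery of a signal $\theta_*\in\R^d$ from independent copies of
\begin{equation}\label{eq:model}
Y=g\theta_*+\sigma\eps .
\end{equation}
The rotation $g$ is hidden and uniform on a known finite group $G\subset\mathrm{O}(d)$, the noise $\eps\sim\mathcal{N}(0,\Id)$ is independent of $g$, and $\sigma>0$ is known. The model is an idealization of single-particle cryo-electron microscopy, where the noise is high and likelihood methods are standard \cite{Sig}.

At high noise, the sample complexity is governed by the moments of $g\theta_*$ \cite{BNR,BBK}. Fan, Sun, Wang, and Wu \cite{FSWW} showed that these moments also govern the critical points of the log-likelihood. Their proof expands the population risk in powers of $\sigma^{-2}$, identifies the coefficients by a cancellation among set partitions, and bounds the remainder by truncation. A second expansion handles the empirical risk. Katsevich and Bandeira \cite{KB} extended the population expansion to general Gaussian mixtures, again through moment--cumulant relations, and \cite{FLSWX} used their result to treat continuous groups and projections. More recently, Balanov, Bendory, and Edidin derived the layered form of the Fisher information at $\theta_*$ from Hermite expansions \cite{BBE1}, and bounded the estimation error of maximum likelihood in general weak-signal models \cite{BBE2}.

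In this work, we prove the landscape theorems of \cite{FSWW} without expanding the risk. To our knowledge, all earlier proofs of the high-noise landscape results pass through such an expansion.

\subsection{The orbit recovery model}

Let $p_\theta$ be the density of \eqref{eq:model} with signal $\theta$, and let $\O_\theta=\{g\theta:g\in G\}$. Up to additive constants, the empirical and population risks are
\[
R_n(\theta)=-\frac1n\sum_{i=1}^n\log p_\theta(Y_i),\qquad R(\theta)=-\int p_{\theta_*}\log p_\theta .
\]
The latter is minimized at $\theta_*$, and $I(\theta_*)=\nabla^2R(\theta_*)$ is the Fisher information. A function is \emph{globally benign} if each of its critical points with positive semidefinite Hessian is a global minimizer with positive definite Hessian.

The moment tensors, moment objectives, and moment varieties are
\begin{gather*}
T_k(\theta)=\E_g[(g\theta)^{\otimes k}],\qquad M_k=(T_1,\ldots,T_k),\qquad P_k(\theta)=\|T_k(\theta)-T_k(\theta_*)\|_\HS^2,\\
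\cV_k=\{\theta:M_k(\theta)=M_k(\theta_*)\},\qquad \cV_0=\R^d .
\end{gather*}
Let $\cR^G_{\le k}$ be the space of $G$-invariant polynomials of degree at most $k$. Let $r_k$ be the largest size of an algebraically independent subset of it, and set $d_k=r_k-r_{k-1}$. Let $L$ be the least integer with $r_L=d$. It exists because each coordinate $\theta_j$ is a root of $\prod_g(X-(g\theta)_j)$, whose coefficients are invariant.

\subsection{Overview of results}\mbox{}

\medskip
\noindent{\bf Landscape and Fisher information at high noise.}
The main results are Theorems \ref{thm:local} and \ref{thm:global}, which are the theorems of \cite[Sections 4.4 and 4.5.3]{FSWW}. The first shows that $I(\theta_*)$ has $d_\ell$ eigenvalues of order $\sigma^{-2\ell}$, and that the risk is strongly convex in invariant coordinates on a fixed neighborhood of $\theta_*$. The second shows that the risk is globally benign if each $P_\ell$ has a descent direction along $\cV_{\ell-1}$ at every point outside $\cV_\ell$.

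Both hold for $R_n$ with failure probability $Ce^{-cn\sigma^{-2L}}$. The bound in \cite{FSWW} is $e^{-c(\log n)^2}+Ce^{-cn^{1/(2L)}/\sigma}$, with $2L\vee4$ in place of $2L$ in the global theorem. Ours implies it, since $n^{1/(2L)}/\sigma\le1+n\sigma^{-2L}$.

\medskip
\noindent{\bf The gradient at high noise.}
Our starting point is the identity
\begin{equation}\label{eq:score}
\nabla R(\theta)=-\nabla_{\theta'}\int\frac{p_{\theta_*}}{p_\theta}\,p_{\theta'}\;\Big|_{\theta'=\theta}.
\end{equation}
The integral is linear in the law of $g\theta'$, so its Taylor expansion is linear in the tensors $T_k(\theta')$. Differentiating along a direction that preserves $T_1,\ldots,T_{k-1}$ removes every term of lower order, and the first remaining term involves only the $k$th derivative of a ratio of two moment generating functions. This is Lemma \ref{lem:key}. It replaces both series expansions of \cite{FSWW} and the analysis of their coefficients.

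The integral in \eqref{eq:score} is an average of the gradient function of mixture likelihood theory \cite{Lin}. The invariant coordinates, the division into descent points and pseudo-local-minimizers, and the covering argument are taken from \cite{FSWW}.

\medskip
\noindent{\bf Landscape at low noise.}
Theorem \ref{thm:low} gives the benign landscape of \cite[Section 3]{FSWW} for every finite group. We keep the dichotomy of that proof, but replace its partition of the noise space and its isoperimetric argument by one Poincar\'e inequality. A Gaussian functional inequality is also applied to posterior weights in \cite{ZXFD}.

\medskip
\noindent{\bf Cyclic permutations.}
Theorem \ref{thm:MRA} recovers the correspondence in \cite[Section 4.6]{FSWW} between local minimizers of the risk and of a function of the Fourier phases. We do not repeat the group-specific calculations of \cite{FSWW} for planar rotations, for the symmetric group, or for the explicit spurious minimizers of the phase function.

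\subsection{Notation}

We write $\E_g$ for the uniform average over $G$, $\E$ for expectation over $\eps$, and $\E_n$ for the average over $\eps_1,\ldots,\eps_n$. We set $\E_\infty=\E$ and $R_\infty=R$, so one argument covers both risks; for $n=\infty$, the events below hold surely. Constants $C,c,\sigma_0>0$ may change between lines. They may depend on $\theta_*$, $d$, $G$, and other fixed choices, but never on $\sigma$ or $n$. The Jacobian of $f$ is $\der f$, and $B_\rho(\theta)$ is an open ball. A property is \emph{generic} if it holds outside the zero set of a nonzero polynomial.

\section{Preliminaries}

\subsection{The risk and its derivatives}

Define
\[
F_\theta(u)=\E_g\,e^{\langle u,g\theta\rangle},\qquad \Lambda_\theta(u)=\log F_\theta(u).
\]
These are $G$-invariant in each of $\theta$ and $u$. We have $\nabla_u^kF_\theta(0)=T_k(\theta)$ and
\begin{equation}\label{eq:density}
p_\theta(y)=p_0(y)\,e^{-\|\theta\|^2/(2\sigma^2)}F_\theta(y/\sigma^2).
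\end{equation}
By rotational invariance of the noise, we may write $Y_i=g_i(\theta_*+\sigma\eps_i)$. Dropping constants,
\begin{equation}\label{eq:risk}
R_n(\theta)=\frac{\|\theta\|^2}{2\sigma^2}-\E_n\Lambda_\theta(\xi),\qquad \xi=\sigma^{-2}\theta_*+\sigma^{-1}\eps .
\end{equation}
In terms of the posterior weights $w_g=e^{\langle u,g\theta\rangle}/\sum_he^{\langle u,h\theta\rangle}$,
\begin{equation}\label{eq:derivs}
\nabla_\theta\Lambda_\theta(u)=\sum_gw_g\,g^\top u,\qquad
\nabla^2_\theta\Lambda_\theta(u)=\frac12\sum_{g,h}w_gw_h\,(g-h)^\top uu^\top(g-h).
\end{equation}
These are the mean and covariance of $g^\top u$, so their norms are at most $\|u\|$ and $\|u\|^2$.

Since $F_\theta(u)\ge e^{-\|\theta\|\|u\|}$, for $\theta$ in a bounded set we also have the following growth bound:
\begin{equation}\label{eq:growth}
\text{each partial derivative in $(\theta,u)$ of $F_\theta$, $1/F_\theta$, and $\Lambda_\theta$ is $O(e^{C\|u\|})$.}
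\end{equation}
This justifies every differentiation under $\E$ below.

\begin{lemma}\label{lem:benign}
Let $U\subset\R^d$ be open. Suppose that $R_n$ has at most one critical point in $U$, and that the Hessian at any such point is positive definite. Suppose also that every critical point with positive semidefinite Hessian lies in $\bigcup_g gU$. Then $R_n$ is globally benign.
\end{lemma}
\begin{proof}
By $G$-invariance, the critical points with positive semidefinite Hessian form at most one orbit, on which the Hessian is positive definite. Since $\Lambda_\theta(u)\le\|\theta\|\|u\|$, the function $R_n$ is coercive. It therefore has a global minimizer, which must lie in this orbit.
\end{proof}

\subsection{Concentration of the empirical risk}

As in \cite{MBM,FSWW}, we pass from $R$ to $R_n$ by uniform concentration of derivatives. We use the following form of Bernstein's inequality, proved by the martingale method of Yurinskii \cite{Yur}.

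\begin{lemma}\label{lem:conc}
Let $Q\subset\R^m$ be a closed ball or box, and let $0<\tau\le1$. Let $f(x,\eps)$ be smooth in $x\in Q$, with
\[
|f|\le A(1+\|\eps\|^2),\qquad |\partial_x^\alpha f|\le A\sqrt\tau\,e^{A\|\eps\|}\quad\text{for }0\le|\alpha|\le m .
\]
For each $\delta>0$ there are $C,c>0$, depending only on $A,Q,d,\delta$, such that
\[
\P\Big[\sup_Q|\E_nf-\E f|>\delta\tau\Big]\le Ce^{-cn\tau}.
\]
\end{lemma}
\begin{proof}
Let $S=n\sup_Q|\E_nf-\E f|$. The Sobolev inequality $\sup_Q|h|^2\le C\sum_{|\alpha|\le m}\int_Q|\partial^\alpha h|^2$ and independence give $\E S^2\le Cn\tau$. We may assume that $n\tau$ exceeds a large constant, since otherwise the claim is trivial. Then $\E S\le\delta n\tau/2$.

Let $D_i$ be the increments of the martingale $\E[S\mid\eps_1,\ldots,\eps_i]$. Resampling $\eps_i$ shows that
\[
|D_i|\le Z_i:=\sup_Q|f(\cdot,\eps_i)|+\E\sup_Q|f|.
\]
The two hypotheses give $\E[Z_i^2e^{\lambda Z_i}]\le C\tau$ for all small $\lambda>0$. Since $e^x\le1+x+x^2e^{|x|}$, we get $\E[e^{\lambda D_i}\mid\eps_1,\ldots,\eps_{i-1}]\le e^{C\lambda^2\tau}$. Hence
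\[
\P[S-\E S>\delta n\tau/2]\le\exp\big(-\lambda\delta n\tau/2+C\lambda^2n\tau\big),
\]
and we take $\lambda$ small.
\end{proof}

\section{Landscape analysis for low noise}

\begin{theorem}\label{thm:low}
Suppose $|\O_{\theta_*}|=|G|$. There are $\rho,C,c,\sigma_0>0$ such that for $\sigma<\sigma_0$, the risk $R$ is globally benign and the following hold.
\begin{enumerate}[(a)]
\item On $B_\rho(\theta_*)$, we have $\|\nabla^2R-\sigma^{-2}\Id\|<e^{-c/\sigma^2}$. In particular, this bound holds for $I(\theta_*)$.
\item If $\dist(\theta,\O_{\theta_*})\ge\rho$, then $\lambda_{\min}(\nabla^2R(\theta))<-c/\sigma^3$ or $\|\nabla R(\theta)\|>c/\sigma^2$.
\end{enumerate}
With probability at least $1-\sigma^{-C}e^{-c\sigma^2n}$, the risk $R_n$ is globally benign, satisfies (b), and has $\nabla^2R_n\succeq\Id/(2\sigma^2)$ on $B_\rho(\theta_*)$.
\end{theorem}

The proof uses the Gaussian $L^1$ Poincar\'e inequality \cite{Pis}: every smooth Lipschitz function $f$ satisfies $\E|f(\eps)-\E f|\le\sqrt{\pi/2}\;\E\|\nabla f(\eps)\|$.

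\begin{proof}
Set $y=\theta_*+\sigma\eps$, evaluate the weights $w_g$ at $u=y/\sigma^2$, and let $q=1-\sum_gw_g^2=\sum_{g\ne h}w_gw_h$. By \eqref{eq:risk} and \eqref{eq:derivs},
\[
\sigma^2\nabla R_n=\theta-\E_n\sum_gw_g\,g^\top y,\qquad \sigma^2\nabla^2R_n=\Id-\sigma^{-2}\E_nV,
\]
where $V\succeq0$ and $\Tr V=\frac12\sum_{g,h}w_gw_h\|(g-h)^\top y\|^2\le2\|y\|^2q$.

Choose $\rho$ so small that whenever $y$ and $\theta$ are within $\rho$ of $\theta_*$, we have $\|(g-h)^\top y\|\ge c$ for $g\ne h$ and $\langle y,\theta-g\theta\rangle\ge c$ for $g\ne\Id$. This is possible because both quantities are positive at $y=\theta=\theta_*$. The event $\cE=\{\sigma\|\eps\|\le\rho\}$ has $\P[\cE^c]\le e^{-c/\sigma^2}$, and $\Tr V\ge cq$ on $\cE$.

For (a), let $\theta\in B_\rho(\theta_*)$. On $\cE$, we have $w_g\le e^{-c/\sigma^2}$ for $g\neq\Id$, so $q\le Ce^{-c/\sigma^2}$. Off $\cE$, we have $\|y\|\le C\sigma\|\eps\|$. Thus
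\[
\sigma^{-2}\Tr V\le Z:=C\sigma^{-2}e^{-c/\sigma^2}+C\|\eps\|^2\1_{\cE^c}.
\]
Since $\E Z$ is exponentially small in $\sigma^{-2}$, this gives (a).

For (b), set $M=\|\theta_*\|+2$. If $\|\theta\|>M$, then $\sigma^2\|\nabla R\|\ge\|\theta\|-\E\|y\|\ge1$. Suppose $\|\theta\|\le M$, and let $m_g=\E w_g$. We have
\[
\|\nabla_\eps w_g\|=\sigma^{-1}w_g\Big\|\sum_{h\neq g}w_h(g-h)\theta\Big\|\le2M\sigma^{-1}w_g(1-w_g).
\]
Since $\Var w_g\le\E|w_g-m_g|$, the Poincar\'e inequality gives
\[
1-\max_gm_g\le1-\sum_gm_g^2=\E q+\sum_g\Var w_g\le C\sigma^{-1}\E q .
\]
Fix a small $\delta>0$. If $\E q>\delta\sigma$, then $\E\Tr V\ge c\,\E[q\1_\cE]\ge c\delta\sigma/2$, so $\lambda_{\min}(\nabla^2R)<-c'/\sigma^3$. Otherwise $1-m_g\le C\delta$ for some $g$, and
\[
\|\sigma^2\nabla R-(\theta-g^\top\theta_*)\|\le2\|\theta_*\|\,\E[1-w_g]+\sigma\,\E\|\eps\|\le\rho/2 .
\]
Then $\sigma^2\|\nabla R\|\ge\rho/2$, which proves (b).

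The same estimates apply to $R_n$ on the event where
\begin{itemize}
\item $\E_nZ\le1/2$ and $\E_n\|\eps\|\le2\sqrt d$, and
\item $\E_n[q\1_\cE]$ and each $\E_n[w_g\1_\cE]$ are within $\delta\sigma/4$ of their means for all $\|\theta\|\le M$.
\end{itemize}
The first condition fails with probability at most $Ce^{-cn}$, by Bernstein's inequality. The functions in the second take values in $[0,1]$ and are $C\sigma^{-2}$-Lipschitz in $\theta$. Hoeffding's inequality on a net of mesh $c\sigma^3$ bounds its failure probability by $\sigma^{-C}e^{-c\sigma^2n}$. Finally, Lemma \ref{lem:benign} with $U=B_\rho(\theta_*)$ shows that both risks are globally benign.
\end{proof}

\section{Landscape analysis for high noise}

Throughout this section, $\sigma\ge1$ and $z=\sigma^{-1}$.

\subsection{Invariant polynomials and graded charts}

Averaging over $G$ shows that $\cR^G_{\le k}$ is exactly the space of affine functions of $M_k$. By the Jacobian criterion \cite[Theorem 2.3]{ER}, polynomials are algebraically independent if and only if their gradients are linearly independent at some point, and hence at generic points. Therefore
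\begin{equation}\label{eq:rank}
\rank\der M_k\le r_k\ \text{ everywhere, with equality at generic points.}
\end{equation}

\begin{definition}
A \emph{graded chart of order $\ell$} at $\wtheta$ is a system of analytic local coordinates $\varphi=(\varphi^1,\ldots,\varphi^\ell)$ in which, for each $k<\ell$, the block $\varphi^k$ consists of $d_k$ elements of $\cR^G_{\le k}$. Blocks may be empty. If the coordinate $\varphi_i$ lies in the block $\varphi^k$, its \emph{level} is $k_i=k$. We write $\partial_i=\partial/\partial\varphi_i$, $\wvarphi=\varphi(\wtheta)$, and $\kappa=\max_ik_i$.
\end{definition}

Such a chart exists if $\rank\der M_k(\wtheta)=r_k$ for all $k<\ell$. Indeed, we may successively select $d_k$ entries of $T_k$ so that all selected gradients are independent at $\wtheta$, and then complete the system with linear functions. We always work on a \emph{coordinate ball} $U$, the preimage of an open ball centered at $\wvarphi$ whose closure lies inside the chart.

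Fix $k<\ell$. The vector $(\varphi^1,\ldots,\varphi^k)$ is an affine function of $M_k$. By \eqref{eq:rank}, its $r_k$ gradients span the row space of $\der M_k$ throughout $U$. So, conversely, $M_k$ is a function of $(\varphi^1,\ldots,\varphi^k)$ on $U$. This has three consequences.
\begin{enumerate}[(i)]
\item $\partial_iT_k=0$ whenever $k<k_i$.
\item For $k<\ell$, the Jacobian $\der_{\varphi^k}T_k$ is injective. To see this, differentiate the affine expression for $\varphi^k$ with respect to $\varphi^k$ and use (i).
\item If $\wtheta\in\cV_k$ and $k<\ell$, then $\cV_k\cap U$ is the slice on which $\varphi^1,\ldots,\varphi^k$ take their values at $\wtheta$.
\end{enumerate}

\subsection{The limit of the rescaled gradient}

\begin{lemma}\label{lem:key}
In any graded chart, there is a smooth vector field $\Gamma=(\Gamma_1,\ldots,\Gamma_d)$, independent of $\sigma$, with the following properties.
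\begin{enumerate}[(a)]
\item If $k=k_i$, then $\Gamma_i=\partial_iP_k/(2\,k!)$ at every point of $\cV_{k-1}\cap U$.
\item For each $\delta>0$, all sufficiently large $\sigma$, and all $i,j$, we have on $U$ that
\[
|\sigma^{2k_i}\partial_iR-\Gamma_i|\le\delta,\qquad|\sigma^{2k_i}\partial_j\partial_iR-\partial_j\Gamma_i|\le\delta .
\]
These bounds also hold for $R_n$ with probability at least $1-Ce^{-cn\sigma^{-2\kappa}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $i$ and let $k=k_i$. Define
\[
A(\theta,z,v)=e^{z^2(\|\theta\|^2-\|\theta_*\|^2)/2}\;\E\Big[\frac{F_{\theta_*}}{F_\theta}(v+z\eps)\Big].
\]
By \eqref{eq:growth}, this is smooth in all of its arguments, including at $z=0$. A sample from $p_{\theta'}$ has the form $g\theta'+\sigma\eps$, so \eqref{eq:density} and Taylor's formula in $v$ give
\[
\int\frac{p_{\theta_*}}{p_\theta}\,p_{\theta'}=\E_gA(\theta,z,z^2g\theta')
=\sum_{j=0}^k\frac{z^{2j}}{j!}\big\langle\nabla_v^jA(\theta,z,0),T_j(\theta')\big\rangle+z^{2k+2}B(\theta,\theta',z).
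\]
Here $T_0=1$, and $B$ is smooth by the integral form of the remainder.

Now $\partial_iR=-\int(p_{\theta_*}/p_\theta)\,\partial_ip_\theta$. So we apply $\partial_i$ in the variable $\theta'$, denoted $\partial_i'$, and set $\theta'=\theta$. By (i), the terms with $j<k$ vanish, leaving
\begin{equation}\label{eq:key}
\sigma^{2k}\partial_iR=-\frac1{k!}\big\langle\nabla_v^kA(\theta,z,0),\partial_iT_k(\theta)\big\rangle-z^2\,\partial_i'B(\theta,\theta,z).
\end{equation}
The right side is smooth in $(\varphi,z)$. As $z\to0$, it converges uniformly on $U$, together with its derivatives in $\varphi$, to
\[
\Gamma_i=-\frac1{k!}\Big\langle\nabla_u^k\frac{F_{\theta_*}}{F_\theta}(0),\partial_iT_k(\theta)\Big\rangle .
\]
This proves (b) for $R$. If $\theta\in\cV_{k-1}$, then $F_{\theta_*}$ and $F_\theta$ agree at $u=0$ through order $k-1$, and $F_\theta(0)=1$. Hence
\[
\frac{F_{\theta_*}}{F_\theta}(u)=1+\frac1{k!}\big\langle T_k(\theta_*)-T_k(\theta),u^{\otimes k}\big\rangle+O(\|u\|^{k+1}).
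\]
So $\Gamma_i=\langle T_k(\theta)-T_k(\theta_*),\partial_iT_k(\theta)\rangle/k!$, which is (a).

For $R_n$, note that $\partial_iR_n-\partial_iR=-(\E_n-\E)\,\partial_i\Lambda_\theta(\xi)$. By (i), the function $\partial_i\Lambda_\theta=\partial_iF_\theta/F_\theta$ vanishes to order $k$ at $u=0$, for every $\varphi$. The same is then true of its derivatives in $\varphi$. Taylor's formula and \eqref{eq:growth} give, for each multi-index $\alpha$,
\[
|\partial^\alpha_\varphi\partial_i\Lambda_\theta(\xi)|\le C\|\xi\|^ke^{C\|\xi\|}\le C'\sigma^{-k}e^{C'\|\eps\|}.
\]
For $|\alpha|\le1$, the left side is also at most $C(1+\|\eps\|^2)$, by \eqref{eq:derivs} and the chain rule. Lemma \ref{lem:conc} with $\tau=\sigma^{-2k}$, applied to $\partial_i\Lambda_\theta(\xi)$ and to each $\partial_j\partial_i\Lambda_\theta(\xi)$, completes the proof.
\end{proof}

\subsection{Descent points and local minimizers}

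Let $\wtheta\in\cV_{\ell-1}$ have a graded chart of order $\ell$. By (iii), $\varphi^\ell$ is a chart for $\cV_{\ell-1}$ near $\wtheta$. We call $\wtheta$ a \emph{descent point of order $\ell$} if
\[
\nabla_{\varphi^\ell}P_\ell(\wvarphi)\ne0\quad\text{or}\quad\lambda_{\min}(\nabla^2_{\varphi^\ell}P_\ell(\wvarphi))<0 .
\]
We call it a \emph{pseudo-local-minimizer} if this gradient is zero and this Hessian is positive definite. The latter condition holds vacuously if $\varphi^\ell$ is empty.

For each $k\le\ell$, varying $\varphi^k$ alone keeps $\wtheta$ in $\cV_{k-1}$. We may therefore differentiate Lemma \ref{lem:key}(a) in $\varphi^k$. Writing $\Gamma^k$ for the $k$th block of $\Gamma$, we obtain
\begin{equation}\label{eq:blocks}
\Gamma^k(\wvarphi)=\frac{\nabla_{\varphi^k}P_k(\wvarphi)}{2\,k!},\qquad
\der_{\varphi^k}\Gamma^k(\wvarphi)=\frac{\nabla^2_{\varphi^k}P_k(\wvarphi)}{2\,k!}.
\end{equation}

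\begin{lemma}\label{lem:descent}
A descent point of order $\ell$ has a neighborhood on which, for all $\sigma>\sigma_0$, every $\theta$ satisfies
\begin{equation}\label{eq:descent}
\|\nabla_\theta R(\theta)\|\ge c\sigma^{-2\ell}\quad\text{or}\quad\lambda_{\min}(\nabla_\theta^2R(\theta))\le-c\sigma^{-2\ell}.
\end{equation}
The same holds for $R_n$ with probability at least $1-Ce^{-cn\sigma^{-2\ell}}$.
\end{lemma}
\begin{proof}
By \eqref{eq:blocks}, continuity of $\Gamma$ and $\der\Gamma$, and Lemma \ref{lem:key}(b), the alternative \eqref{eq:descent} holds near $\wtheta$ with $\nabla_{\varphi^\ell}$ in place of $\nabla_\theta$. It transfers to $\theta$, with a smaller $c$, because the chain rule gives
\[
\|\nabla_\varphi R_n\|\le C\|\nabla_\theta R_n\|,\qquad
\nabla^2_\varphi R_n=(\der_\varphi\theta)^\top\,\nabla^2_\theta R_n\,\der_\varphi\theta+O(\|\nabla_\theta R_n\|).\qedhere
\]
\end{proof}

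\begin{lemma}\label{lem:min}
Let $\wtheta$ be a pseudo-local-minimizer, $U$ a sufficiently small coordinate ball, and $U'\subseteq U$ any neighborhood of $\wtheta$. Set $D=\diag(\sigma^{k_1},\ldots,\sigma^{k_d})$. For all $\sigma>\sigma_0$,
\begin{enumerate}[(a)]
\item $cD^{-2}\preceq\nabla^2_\varphi R\preceq CD^{-2}$ on $U$, and
\item $R$ has exactly one critical point in $U$, which is a local minimizer and lies in $U'$.
\end{enumerate}
The same holds for $R_n$ with probability at least $1-Ce^{-cn\sigma^{-2\kappa}}$.
\end{lemma}
\begin{proof}
For $k<\ell$, we have $T_k(\wtheta)=T_k(\theta_*)$. Thus $\nabla P_k(\wvarphi)=0$, and by (ii),
\[
\nabla^2_{\varphi^k}P_k(\wvarphi)=2(\der_{\varphi^k}T_k)^\top\der_{\varphi^k}T_k\succ0 .
\]
Together with the hypothesis for $k=\ell$ and \eqref{eq:blocks}, this shows that $\Gamma(\wvarphi)=0$ and that the diagonal blocks of $J=\der\Gamma(\wvarphi)$ are positive definite. If $k_j>k_i$, symmetry of the Hessian and Lemma \ref{lem:key}(b) give
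\[
\partial_j\Gamma_i=\lim_{\sigma\to\infty}\sigma^{2(k_i-k_j)}\cdot\sigma^{2k_j}\partial_i\partial_jR=0 .
\]
Hence $J$ is block triangular and invertible.

We now work on the event of Lemma \ref{lem:key}(b), with $\delta$ small. For $k_i\ge k_j$, the $(i,j)$ entry of the symmetric matrix $D\,\nabla^2_\varphi R_n\,D$ is $\sigma^{k_j-k_i}\cdot\sigma^{2k_i}\partial_j\partial_iR_n$. For small $U$ and large $\sigma$, this matrix is therefore uniformly close to the block diagonal part of $J$. This proves (a).

For (b), take $U$ small enough that $\|\Id-J^{-1}\der\Gamma\|\le1/4$ on $U$. Then the map
\[
\varphi\mapsto\varphi-J^{-1}D^2\nabla_\varphi R_n(\varphi)
\]
is $\frac12$-Lipschitz on $\varphi(U)$ and moves $\wvarphi$ by at most $C\delta$. It has a fixed point within $2C\delta$ of $\wvarphi$, by the contraction principle. This is a critical point, and it lies in $U'$ for small $\delta$. By (a), it is unique and is a local minimizer.
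\end{proof}

\subsection{Local landscape and Fisher information}

\begin{theorem}\label{thm:local}
Let $\varphi=(\varphi^1,\ldots,\varphi^L)$ be algebraically independent invariant polynomials, where $\varphi^k$ consists of $d_k$ polynomials of degree $k$. Suppose that $\der\varphi(\theta_*)$ is nonsingular, as holds for generic $\theta_*$. There are a neighborhood $U$ of $\theta_*$ and constants $C,c,\sigma_0>0$ such that for all $\sigma>\sigma_0$:
\begin{enumerate}[(a)]
\item $\lambda_{\min}(\nabla_\varphi^2R)\ge c\sigma^{-2L}$ on the ball $\varphi(U)$.
\item For each $\ell=1,\ldots,L$, the matrix $I(\theta_*)$ has $d_\ell$ eigenvalues in $[c\sigma^{-2\ell},C\sigma^{-2\ell}]$.
\item For each $\psi\in\cR^G_{\le\ell}$, we have $\nabla\psi(\theta_*)^\top I(\theta_*)^{-1}\nabla\psi(\theta_*)\le C_\psi\sigma^{2\ell}$.
\end{enumerate}
With probability at least $1-Ce^{-cn\sigma^{-2L}}$, the risk $R_n$ satisfies (a) and has exactly one critical point in $U$, which is a local minimizer.
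\end{theorem}
\begin{proof}
Appending an empty block makes $\varphi$ a graded chart of order $L+1$, with $\kappa=L$, in which $\theta_*\in\cV_L$ is a pseudo-local-minimizer. Lemma \ref{lem:min} gives (a) and the claims for $R_n$.

Since $\theta_*$ is a critical point of $R$, we have $I(\theta_*)=\der\varphi^\top\,\nabla^2_\varphi R\,\der\varphi$, where $\der\varphi=\der\varphi(\theta_*)$ is a fixed invertible matrix. By Lemma \ref{lem:min}(a) and the Courant--Fischer theorem, the ordered eigenvalues of $I(\theta_*)$ are within constant factors of those of $D^{-2}$. This is (b). Likewise,
\[
\nabla_\theta\psi^\top I(\theta_*)^{-1}\nabla_\theta\psi=\nabla_\varphi\psi^\top(\nabla^2_\varphi R)^{-1}\nabla_\varphi\psi\le C\sum_i\sigma^{2k_i}(\partial_i\psi)^2 .
\]
As $\psi$ is affine in $M_\ell$, property (i) gives $\partial_i\psi=0$ for $k_i>\ell$. This proves (c).
\end{proof}

\subsection{Globally benign landscapes at high noise}

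To pass from local to global statements, we need a lower bound on the gradient outside a fixed ball.

\begin{lemma}\label{lem:far}
Fix $\rho>0$. There is a constant $M$ such that for all $\sigma>\sigma_0$:
\begin{enumerate}[(a)]
\item $\|\nabla R(\theta)\|\ge\rho\sigma^{-2}/2$ whenever $\dist(\theta,\cV_1)\ge\rho$.
\item $\|\nabla R(\theta)\|\ge c\sigma^{-4}$ whenever $\|\theta\|\ge M$.
\end{enumerate}
These hold for $R_n$ with probabilities at least $1-Ce^{-cn\sigma^{-2}}$ and $1-Ce^{-cn\sigma^{-4}}$, respectively.
\end{lemma}
\begin{proof}
The matrix $\Pi=\E_g[g]$ is the orthogonal projection onto the vectors fixed by $G$. So $T_1(\theta)=\Pi\theta$ and $\dist(\theta,\cV_1)=\|\Pi(\theta-\theta_*)\|$. Since $\Lambda_\theta(u)=\langle u,\Pi\theta\rangle+\Lambda_{\theta-\Pi\theta}(u)$, the risk is the sum of a quadratic function of $\Pi\theta$ and the risk for the action of $G$ on $\ker\Pi$. In particular,
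\[
\Pi\nabla R_n(\theta)=z^2\Pi(\theta-\theta_*)-z\Pi\,\E_n\eps .
\]
A Gaussian tail bound for $\E_n\eps$ gives (a). By (a), it suffices to prove (b) for the action on $\ker\Pi$, so we assume that $\Pi=0$.

Write $s=z\|\theta\|$, $\omega=\theta/\|\theta\|$, and $x=z\theta_*+\eps$. Then $R_n=s^2/2-\E_n\Lambda_\omega(sx)$. In what follows, $\nabla\Lambda_\omega$ is the gradient in $u$. It is a weighted mean of the unit vectors $g\omega$, and $\nabla^2\Lambda_\omega$ is the corresponding covariance. Hence
\[
\Tr\nabla^2\Lambda_\omega=1-\|\nabla\Lambda_\omega\|^2,\qquad\nabla\Lambda_\omega(0)=0,\qquad\nabla^2\Lambda_\omega(0)=T_2(\omega).
\]
Differentiating $R_n$ in the radial direction gives $\langle\theta,\nabla R_n(\theta)\rangle=s^2(1-\E_nf)$, where
\[
f(s,\omega,x)=\frac{\langle x,\nabla\Lambda_\omega(sx)\rangle}{s}=\int_0^1x^\top\nabla^2\Lambda_\omega(asx)\,x\,da .
\]
Thus $f$ is smooth, including at $s=0$, and $|f|\le\min(\|x\|/s,\|x\|^2)$. We claim that
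\begin{equation}\label{eq:radial}
1-\E_nf\ge c\min(s^2,1)\quad\text{for }\|\theta\|\ge M .
\end{equation}
This gives $\|\nabla R_n\|\ge cz^2\|\theta\|\min(z^2\|\theta\|^2,1)\ge cz^4$ for $M\ge1$, as required.

For a large constant $s_0$, we have $\E_n\|x\|\le s_0/2$ with probability at least $1-Ce^{-cn}$. This proves \eqref{eq:radial} for $s\ge s_0$.

For $s\le s_0$, let $H(v)=\E f(s,\omega,v+\eps)$. This function is $G$-invariant, so $\nabla H(0)$ is fixed by $G$ and is therefore zero. Hence $\E f=H(z\theta_*)=H(0)+O(z^2)$, uniformly in $s$ and $\omega$. Gaussian integration by parts gives
\[
1-H(0)=1-\E\Tr\nabla^2\Lambda_\omega(s\eps)=\E\|\nabla\Lambda_\omega(s\eps)\|^2 .
\]
After division by $s^2$, the right side is continuous on the compact set $\{0\le s\le s_0,\ \|\omega\|=1\}$. It equals $\|T_2(\omega)\|_\HS^2>0$ at $s=0$, and it is positive for $s>0$ because $\Lambda_\omega$ is not constant. So $1-H(0)\ge cs^2$.

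Finally, apply Lemma \ref{lem:conc} to $z^2f$ on the box $(s,\omega)\in[0,s_0]\times[-1,1]^d$, with $\tau=z^4$. Its hypotheses follow from the integral formula for $f$ and \eqref{eq:growth}. We get $|\E_nf-\E f|\le z^2$ with the stated probability. Then $1-\E_nf\ge cs^2-Cz^2$, which is at least $cs^2/2$ for large $M$, since $s\ge zM$.
\end{proof}

\begin{corollary}\label{cor:cover}
Let $\ell\ge2$, and let $\mathcal{C}\subset\R^d$ be a closed set of descent points of orders at most $\ell$. For $\sigma>\sigma_0$, the alternative \eqref{eq:descent} holds throughout $\mathcal{C}$. The same is true for $R_n$ with probability at least $1-Ce^{-cn\sigma^{-2\ell}}$.
\end{corollary}
\begin{proof}
Use Lemma \ref{lem:far}(b) where $\|\theta\|\ge M$. Cover the compact set $\mathcal{C}\cap\{\|\theta\|\le M\}$ by finitely many neighborhoods from Lemma \ref{lem:descent}.
\end{proof}

\begin{theorem}\label{thm:global}
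Let $\theta_*$ be generic, so that $\rank\der M_\ell(\theta_*)=r_\ell$ for $\ell\le L$. Suppose that $\cV_L=\O_{\theta_*}$ and that, for each $\ell=1,\ldots,L$,
\begin{itemize}
\item $\der M_\ell$ has constant rank on $\cV_\ell$, and
\item at each point of $\cV_{\ell-1}\setminus\cV_\ell$, the restriction $P_\ell|_{\cV_{\ell-1}}$ has a nonzero gradient or a negative Hessian eigenvalue.
\end{itemize}
For each small enough $\rho>0$, there are $C,c,\sigma_0>0$ such that for all $\sigma>\sigma_0$, the risk $R$ is globally benign and the following hold.
\begin{enumerate}[(a)]
\item For each $\wtheta\in\O_{\theta_*}$, there are analytic coordinates $\varphi$ on $B_\rho(\wtheta)$ in which $\lambda_{\min}(\nabla^2_\varphi R)\ge c\sigma^{-2L}$.
\item For each $\ell=1,\ldots,L$ and each $\theta$ with $\dist(\theta,\cV_\ell)\ge\rho$, either $\|\nabla R(\theta)\|\ge c\sigma^{-2\ell}$ or $\lambda_{\min}(\nabla^2R(\theta))\le-c\sigma^{-2\ell}$.
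\end{enumerate}
All of these conclusions hold for $R_n$ with probability at least $1-Ce^{-cn\sigma^{-2L}}$.
\end{theorem}
\begin{proof}
Since $\theta_*\in\cV_k$, the constant rank of $\der M_k$ on $\cV_k$ is $r_k$. So for $k\le L+1$, every point of $\cV_{k-1}$ has a graded chart of order $k$.

A point outside $\cV_\ell$ lies in $\cV_{k-1}\setminus\cV_k$ for some $k\le\ell$, and by hypothesis it is a descent point of order $k$. Thus (b) follows from Corollary \ref{cor:cover} for $\ell\ge2$, and from Lemma \ref{lem:far}(a) for $\ell=1$.

Apply Theorem \ref{thm:local} to a chart of order $L+1$ at $\theta_*$ formed from entries of $T_1,\ldots,T_L$, and take $\rho$ small enough that $B_\rho(\theta_*)\subseteq U$. This gives (a) at $\theta_*$, and then on the whole orbit by invariance. It also shows that $U$ contains exactly one critical point. The Hessian in $\theta$ at this point is congruent to the Hessian in $\varphi$, so it is positive definite. By (b) with $\ell=L$, every critical point with positive semidefinite Hessian lies in $\bigcup_ggU$. Lemma \ref{lem:benign} completes the proof.
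\end{proof}

\subsection{Global landscape for cyclic permutations}

Let $G$ be the group of cyclic shifts of $\R^d$, with $d\ge3$. Let $v_k$ and $v_{k,*}$, for $k\in\mathbb{Z}/d\mathbb{Z}$, be the unitary Fourier coefficients of $\theta$ and $\theta_*$. Assume that $v_{k,*}\ne0$ for all $k\ne0$. In Fourier coordinates, $T_\ell$ has entries
\begin{equation}\label{eq:fourier}
v_{j_1}\cdots v_{j_\ell}\,\1\{j_1+\cdots+j_\ell=0\}.
\end{equation}
So $\cV_2$ is given by $v_0=v_{0,*}$ and $v_k=v_{k,*}e^{\mathbf{i}t_k}$ for $k\neq0$, with phases satisfying $t_{-k}=-t_k$ modulo $2\pi$. It is a torus for odd $d$. For even $d$, it is a pair of tori, corresponding to $t_{d/2}\in\{0,\pi\}$. Define on $\cV_2$
\[
\Psi=-\frac16\sum_{\substack{j,k,m\ne0\\ j+k+m=0}}|v_{j,*}v_{k,*}v_{m,*}|^2\cos(t_j+t_k+t_m).
\]
Its restrictions to these tori are the functions $F^\pm$ of \cite{FSWW}.

\begin{theorem}\label{thm:MRA}
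For each small enough $\rho>0$, there are $C,c,\sigma_0>0$ such that for all $\sigma>\sigma_0$:
\begin{enumerate}[(a)]
\item For each nondegenerate local minimizer $\wtheta$ of $\Psi$, the risk $R$ has exactly one critical point in $B_\rho(\wtheta)$, which is a local minimizer. In suitable analytic coordinates, $\lambda_{\min}(\nabla^2_\varphi R)\ge c\sigma^{-6}$ on this ball.
\item If $\Psi$ is Morse, then \eqref{eq:descent} holds with $\ell=3$ outside these balls.
\end{enumerate}
The same holds for $R_n$ with probability at least $1-Ce^{-cn\sigma^{-6}}$.
\end{theorem}
\begin{proof}
By \eqref{eq:fourier}, $\der M_1$ has rank $1$ everywhere, and $\der M_2$ has its maximal rank $1+\lfloor d/2\rfloor$ on $\cV_2$. So the required graded charts exist. Also by \eqref{eq:fourier},
\[
P_1=(v_0-v_{0,*})^2,\qquad P_2|_{\cV_1}=\sum_{k\ne0}\big(|v_k|^2-|v_{k,*}|^2\big)^2,\qquad P_3|_{\cV_2}=12\Psi+\mathrm{const}.
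\]
Points outside $\cV_1$ are descent points of order $1$. At a point of $\cV_1\setminus\cV_2$, some $k\ne0$ has $|v_k|\ne|v_{k,*}|$. The function $P_2$ has a nonzero derivative in $|v_k|$ if $v_k\ne0$, and negative curvature in $v_k$ if $v_k=0$. So this is a descent point of order $2$.

The nondegenerate local minimizers of $\Psi$ are pseudo-local-minimizers with $\kappa=3$. They are isolated points of a real algebraic set, so there are finitely many. Lemma \ref{lem:min} with $U'=B_\rho(\wtheta)$ gives (a). If $\Psi$ is Morse, every other point of $\cV_2$ is a descent point of order $3$, and Corollary \ref{cor:cover} gives (b).
\end{proof}

\end{document}
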